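# Fragmentation spectrum of spin-orbit-coupled bosons in a toroidal trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum many-body ground state of Rashba bosons in a quasi-one-dimensional ring without truncating the azimuthal modes. For unequal repulsive intra- and intercomponent couplings, we prove that in the large-$N$ limit the ground state either is a single complete condensate or has infinitely many macroscopically occupied orbitals. The second case occurs throughout an explicit range of couplings. For a large, nearly incompressible ring, we obtain all the occupation numbers. With increasing immiscibility they change from $(1/2,1/2)$ to the doubly degenerate sequence $4/(\pi s)^2$, $s=1,3,5,\dots$, after which a single condensate is restored. The same numbers give the momentum distribution at high density, uniformly in the size of the ring.

## I. Introduction

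Synthetic spin-orbit coupling (SOC) gives neutral bosons degenerate single-particle minima [1]. In mean-field theory, the interactions then select a plane wave or a stripe [2]. The degeneracy also favors fragmentation, in which several eigenvalues of the one-body density matrix are macroscopic [3]. Fragmented states have been discussed for homogeneous [4] and trapped [5] gases with SOC. Fragmentation by restoration of a broken symmetry is also known for attractive bosons on a ring [6].

For a toroidal trap, Zhang *et al.* [7] treated the ring limit to first order in the interaction, within the lowest single-particle doublet. In the immiscible case they obtained the two-fragment state $|N/2,N/2\rangle$. White *et al.* [8] studied the same doublet variationally and found that the stripe and the plane wave exchange roles at $\kappa R=1/\sqrt2$. A Bethe-ansatz solution of a one-dimensional gas with SOC is available for spin-independent interactions [9].

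Outside the doublet approximation, mean-field stripes are known to contain higher harmonics [10]. Aftalion and Rodiac [11] analyzed a one-dimensional Gross-Pitaevskii (GP) problem with SOC in the Thomas-Fermi limit and obtained a threshold between a dominant component and periodic interfaces. The soliton-lattice profile and its threshold go back to Dzyaloshinskii's theory of helical magnets [12]. We use both below and claim neither as new. The question we address is how many fragments the many-body ground state has, and how large they are, once the interaction mixes the single-particle levels.

Section II defines the model. Section III establishes the properties of GP minimizers that we need, and Sec. IV derives the three many-body results. Section V concludes. The longer estimates are given in the Appendixes.

## II. Model

We take the nonrotating ring model of Ref. [7], with $\hbar$ and the atomic mass equal to one, radius $R$, and SOC strength $\kappa>0$. At half-integer total angular momentum $m$, the one-body Hamiltonian is $(m-\sigma_z/2)^2/(2R^2)+\kappa m\sigma_y/R$. We write the spinor as $(e^{-i\theta/2}\psi_\uparrow,-e^{i\theta/2}\psi_\downarrow)$ and set

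$$\bar\kappa=\kappa R,\qquad x=\bar\kappa\theta,\qquad L=2\pi\bar\kappa,\qquad \epsilon=\pi/L,\qquad p=-i\partial_x .$$

Then $\psi(x+L)=-\psi(x)$. In units of $\kappa^2/2$ and up to a constant,

$$\hat H_N=\sum_i(p_i-\sigma_y^i-\epsilon\sigma_z^i)^2+\frac{2L}{N-1}\sum_{i<j}\delta(x_i-x_j)\,(G-\lambda\sigma_z^i\sigma_z^j), \tag{1}$$

$$G=\frac{(N-1)C_\perp(g_{\uparrow\downarrow}+g)}{4\pi\kappa^2},\qquad \lambda=\frac{(N-1)C_\perp(g_{\uparrow\downarrow}-g)}{4\pi\kappa^2}. \tag{2}$$

Here $C_\perp$ is the radial integral of the fourth power of the radial mode. We assume $g,g_{\uparrow\downarrow}>0$ and $g\ne g_{\uparrow\downarrow}$, that is, $G>|\lambda|>0$.

By a ground state we mean one with definite total angular momentum. Its $k$-body density matrices $\gamma_N^{(k)}$ have unit trace. The eigenvalues $\nu_1\ge\nu_2\ge\dots$ of $\gamma_N^{(1)}$ are the occupation numbers divided by $N$.

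For a classical field we write $\psi=rz$, with $r\ge0$, $|z|=1$, $\rho=r^2$, and $\mathbf S=z^\dagger\boldsymbol\sigma z$. An overline denotes the ring average. A product state with $\overline\rho=1$ has energy per particle $G+\epsilon^2+\mathcal E$, where

$$\mathcal E=\overline w,\qquad w=r'^2+\rho|(p-\sigma_y)z|^2-2\epsilon\rho\tau+G(\rho-1)^2-\lambda\rho^2S_z^2, \tag{3}$$

and $\tau={\rm Re}\,z^\dagger\sigma_zpz$. Minimizers of $\mathcal E$ exist, are smooth, and satisfy

$$\left[(p-\sigma_y)^2-2\epsilon\sigma_zp+2G(\rho-1)-2\lambda\rho S_z\sigma_z\right]\psi=\mu\psi. \tag{4}$$

We denote their mean momentum by $J=\overline{\psi^\dagger p\psi}$. A plane wave means $e^{ikx}$ times a constant spinor.

## III. Mean-field analysis

### A. Angular-momentum content

We first show that *a solution of Eq. (4) with finitely many Fourier components is a plane wave.*

Let $k_+$ be its largest momentum. Suppose that $k_+$ occurs in $\psi_\uparrow$; the other case is identical. Up to a constant, the nonlinear potential acting on $\psi_\uparrow$ is

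$$V_\uparrow=2(G-\lambda)|\psi_\uparrow|^2+2(G+\lambda)|\psi_\downarrow|^2 .$$

If $V_\uparrow$ were not constant, $V_\uparrow\psi_\uparrow$ would contain a momentum above $k_+$, which no other term could cancel. Hence $V_\uparrow$ is constant.

The upper row of Eq. (4) is now linear with constant coefficients. Its off-diagonal coefficient is proportional to $k$, and $k\neq0$ by antiperiodicity. Every momentum of $\psi_\downarrow$ therefore occurs in $\psi_\uparrow$.

Let $k_-$ be the smallest momentum of $\psi_\uparrow$, and suppose $k_-<k_+$. The harmonic $k_+-k_-$ of $|\psi_\uparrow|^2$ is nonzero and must cancel in $V_\uparrow$, so $\psi_\downarrow$ also contains $k_+$. Then $V_\downarrow$ is constant as well. Since $G\lambda\ne0$, both component densities are constant, which is a contradiction. Thus $k_-=k_+$.

### B. Variational analysis

Next we find a range in which no plane wave is a minimizer. In this subsection energies are multiplied by $\bar\kappa^2$, and $\Lambda=\bar\kappa^2\lambda$. The one-body operator becomes $(m-b\,\mathbf n\cdot\boldsymbol\sigma)^2$, where

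$$b=\sqrt{\bar\kappa^2+1/4},\qquad \mathbf n=(0,\sin\vartheta,\cos\vartheta),\qquad\tan\vartheta=2\bar\kappa .$$

Let $d(y)$ be the distance from $y$ to the nearest half-integer. An equal superposition of a lowest orbital and its time reverse has energy $d(b)^2-\frac12\Lambda\sin^2\vartheta$. A plane wave with spin $\mathbf S$ has energy at least $d(y)^2+b^2-y^2-\Lambda S_z^2$, where $y=b|\mathbf n\cdot\mathbf S|$. Both states have $\rho=1$, so $G$ drops out of the comparison.

Put $t=b-y\in[0,b]$. The difference $d(b)^2-d(y)^2$ is at most $t-t^2$ for $t\le1/2$, and at most $1/4$ otherwise. In both cases it is at most $t-t^2/(2b)=(b^2-y^2)/(2b)$. With $A=b(b-1/2)$, the plane wave therefore lies above the superposition by at least

$$A\left[|\mathbf S|^2-(\mathbf n\cdot\mathbf S)^2\right]-\Lambda S_z^2+\tfrac12\Lambda\sin^2\vartheta\,|\mathbf S|^2. \tag{5}$$

In the basis $\mathbf n,\mathbf n_\perp$ of the $y$-$z$ plane, this quadratic form has the matrix

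$$\begin{pmatrix}\Lambda(\frac12\sin^2\vartheta-\cos^2\vartheta)&-\Lambda\sin\vartheta\cos\vartheta\\-\Lambda\sin\vartheta\cos\vartheta&A-\frac12\Lambda\sin^2\vartheta\end{pmatrix}.$$

Its first entry has the sign of $\lambda\lambda_1$, and its determinant has the sign of $\lambda(\lambda_1-\lambda)$, where

$$\lambda_1=\frac{4b^3}{(2b+1)\bar\kappa^2}\,\frac{2\bar\kappa^2-1}{2\bar\kappa^2+1}. \tag{6}$$

The $xx$ entry of the form is $A+\frac12\Lambda\sin^2\vartheta$. It is positive for $|\lambda|<|\lambda_1|$, because $\bar\kappa^2|\lambda_1|<2A/\sin^2\vartheta$. Hence *no minimizer is a plane wave when $\lambda$ lies strictly between $0$ and $\lambda_1$.* The sign change of $\lambda_1$ agrees with Ref. [8], and $\lambda_1\to2$ for a large ring.

### C. Ground states in a large ring

We now take $G$ and $L$ large, with no relation between them. This means that $1/\kappa$ is much longer than the density healing length and much shorter than $R$.

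Let $\lambda$ lie in a compact subset of $(0,\pi^2/4)$. Positive constants $c,C$ may depend on this subset, but not on $G$ or $L$. The symbol $o(1)$ refers to $G,L\to\infty$.

We define a modulus $\beta\in(0,1)$ and two constants by

$$\lambda=\Big(\frac{\pi\beta}{2E}\Big)^2,\qquad \Gamma=\Big(\frac{\pi}{2E}\Big)^2-1,\qquad Q=\frac{\pi^2}{4KE}, \tag{7}$$

where $K(\beta)$ and $E(\beta)$ are the complete elliptic integrals. With $|\pm\rangle=(1,\pm i)^T/\sqrt2$, we parametrize

$$z=e^{i\chi}\Big[\sqrt{\tfrac{1+\eta}2}\,e^{i\phi}|+\rangle+\sqrt{\tfrac{1-\eta}2}\,e^{-i\phi}|-\rangle\Big],$$

so that $S_y=\eta$ and $S_z=\sqrt{1-\eta^2}\cos2\phi$. The soliton lattice $z_0$ has $\chi=\eta=0$ and

$$\phi_0(x)=\frac\pi4+\frac12\,{\rm am}\Big(\frac{\pi x}{E},\beta\Big),\qquad \phi_0'=P(\phi_0),\qquad P(\phi)=\sqrt{1+\Gamma-\lambda\cos^22\phi}. \tag{8}$$

The mean slope of $\phi_0$ is $Q$. Writing $\langle\cdot\rangle$ for the average over $\phi$, we have $\langle P\rangle=1$.

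To compare an arbitrary field with $z_0$, let

$$U(\phi)=2\int_0^\phi(1-P),\qquad W=(1-\eta^2)U,\qquad v=\chi'+\eta(\phi'-1).$$

The function $U$ has period $\pi/2$, so $W$ is a $C^1$ function on the Bloch sphere. Since

$$|(p-\sigma_y)z|^2=v^2+\frac{\eta'^2}{4(1-\eta^2)}+(1-\eta^2)(\phi'-1)^2,$$

completing the square gives

$$\begin{aligned}q&\equiv|(p-\sigma_y)z|^2-\lambda S_z^2+\Gamma+W'\\&=v^2+\frac{\eta'^2}{4(1-\eta^2)}-2U\eta\eta'+\Gamma\eta^2+(1-\eta^2)\left[(\phi'-P)^2+Z\right].\end{aligned} \tag{9}$$

Here $Z=1+\Gamma-\lambda\cos^22\phi-P^2$, which vanishes for the choice (8).

The cross term is controlled as follows. By symmetry $U(0)=U(\pi/4)=0$, so

$$|U|\le\frac\pi4\langle|1-P|\rangle\le\frac\pi4\sqrt{\Gamma-\lambda/2}.$$

The function $\Gamma(\lambda)$ is convex, because $\langle P\rangle$ is jointly concave in $(\lambda,\Gamma)$ and increasing in $\Gamma$. Its endpoint values give $\Gamma\le(1-4/\pi^2)\lambda$. Hence

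$$4U^2\le\frac{\pi^2}4\Big(1-\frac{\pi^2}{2\pi^2-8}\Big)\Gamma<\frac25\Gamma, \tag{10}$$

and therefore

$$q\ge c\Big[v^2+\eta^2+\frac{\eta'^2}{1-\eta^2}+(1-\eta^2)(\phi'-P)^2\Big]. \tag{11}$$

It follows that $|z'|,|W'|\le C(1+\sqrt q)$. We also have $|\tau|\le C\sqrt q$. For $|\eta|\ge1/2$ this holds because $q\ge c$. For $|\eta|\le1/2$ it holds because $\tau$ is linear in $(\chi',\eta',\phi')$ and vanishes when $\eta=\eta'=\chi'=0$.

We now include the density. Define

$$D=r'^2+\rho q+G(\rho-1)^2,\qquad\delta=G^{-1}+\epsilon^2 .$$

Let $\zeta(r)$ be smooth, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge3/4$. Then

$$w+\Gamma\rho+(\zeta W)'=D+\mathcal R, \tag{12}$$

$$\mathcal R=(\zeta-\rho)W'+\zeta_rr'W-\lambda\rho(\rho-1)S_z^2-2\epsilon\rho\tau .$$

We have $|\zeta-\rho|\le C\min(1,r)|\rho-1|$ and $|\zeta_r|\le C|\rho-1|$. For large $G$, Young's inequality thus gives, pointwise and for any field,

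$$|\mathcal R|\le\tfrac12D+C\delta. \tag{13}$$

Rescaling $x$ by a factor $1+O(\epsilon)$ makes $z_0$ antiperiodic, with $\mathcal E=-\Gamma+O(\epsilon^2)$. Every minimizer therefore obeys

$$\overline D\le C\delta,\qquad \mu=\mathcal E+\overline{G(\rho-1)^2-\lambda\rho^2S_z^2}=O(1). \tag{14}$$

An averaged bound does not determine occupation numbers, because a slow phase drift could spread each harmonic over many orbitals. Appendixes A and B exclude this. They show that for large $G$ and $L$:

**(i)** Every minimizer consists of $n_p=2\bar\kappa[Q+o(1)]$ identical cells, with $\psi(x+L/n_p)=-e^{i\alpha}\psi(x)$ and $\alpha=o(1)$. On one cell, $\psi$ is uniformly within $o(1)$ of $z_0$, up to a translation and a phase.

**(ii)** For Lebesgue-almost every $(L,G,\lambda)$, the minimizer is unique up to phase, translation, and time reversal. Two minimizers with the same $J$ then differ only by a phase and a translation.

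Appendix C treats the couplings outside $[0,\pi^2/4]$:

**(iii)** For fixed $\lambda<0$ or $\lambda>\pi^2/4$, and large $G$ and $L$, every minimizer is a plane wave.

## IV. Quantum many-body analysis

### A. Limit of large particle number

We let $N\to\infty$ at fixed $(L,G,\lambda)$, following the method of Ref. [13]. It rests on the quantum de Finetti theorem [14]: bosonic density matrices $\gamma^{(k)}$, $k\ge1$, each the partial trace of the next, are mixtures of pure product states with one common probability measure.

The interaction is nonnegative, so a product trial state bounds the kinetic energy per particle. Along a subsequence, all $\gamma_N^{(k)}$ therefore converge in trace norm:

$$\gamma_N^{(k)}\to L^{-k}\int|\psi^{\otimes k}\rangle\langle\psi^{\otimes k}|\,d\omega(\psi),\qquad\overline\rho=1. \tag{15}$$

The interaction energy per particle converges, since $\delta(x_1-x_2)$ is bounded by a multiple of $(1+p_1^2)^{3/4}$. The kinetic energy is lower semicontinuous. Comparison with the product upper bound shows that $\omega$ is supported on minimizers of $\mathcal E$, and that the kinetic energy converges too.

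The latter convergence lets us pass to the limit in the identity for a state of definite total momentum,

$$(N-1)\,{\rm Tr}\big(p\otimes p\,\gamma_N^{(2)}\big)+{\rm Tr}\big(p^2\gamma_N^{(1)}\big)=N\big({\rm Tr}\,p\gamma_N^{(1)}\big)^2 .$$

This gives $\int J^2d\omega=(\int J\,d\omega)^2$. Thus *$\omega$ is supported on minimizers with a single value of $J$.*

### B. Absence of finite fragmentation

**Result 1.** *For any $L$ and any $G>|\lambda|>0$, every limit (15) has either $\nu_1=1$ or $\nu_i>0$ for all $i$. If $\lambda$ lies strictly between $0$ and $\lambda_1$, then $\liminf_{N\to\infty}\nu_i>0$ for every $i$.*

Suppose that the limiting $\gamma^{(1)}$ has finite rank. It commutes with $p$, so it involves only finitely many momenta. The same then holds for $\omega$-almost every $\psi$. By Sec. III A these fields are plane waves, and they share one momentum $k=J\ne0$.

Their spin maximizes $2k(S_y+\epsilon S_z)+\lambda S_z^2$. At the maximum $S_x=0$ and $kS_y,kS_z\ge0$. With $t=S_z^2$, the function to be maximized is

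$$2|k|\big(\sqrt{1-t}+\epsilon\sqrt t\big)+\lambda t ,$$

which is strictly concave. The spin is therefore unique, and $\nu_1=1$. In the stated range, Sec. III B excludes plane waves, which proves the second assertion.

In this range the overlap with $|N/2,N/2\rangle$ tends to zero. Indeed, let $\Pi$ project onto the two orbitals of that state. The limiting squared overlap is at most $\int\big(\overline{|\Pi\psi|^2}\big)^kd\omega$ for every $k$, and this vanishes as $k\to\infty$. The state of Ref. [7] describes vanishing interaction at fixed $N$, and does not persist at fixed nonzero $\lambda$.

### C. Occupation numbers

For $s=1,-3,5,-7,\dots$, define

$$c_s=\frac1K\int_0^K\cos\Big[\frac12{\rm am}(u,\beta)-\frac{s\pi u}{4K}\Big]du. \tag{16}$$

**Result 2.** *Let $\lambda$ lie in a compact subset of $(0,\pi^2/4)$. For almost every $(L,G,\lambda)$ with $G$ and $L$ large, the limits $\lim_{N\to\infty}\nu_i$ exist. They are the numbers*

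$$\tfrac12c_s^2,\qquad s=1,-3,5,-7,\dots,\quad\text{each taken twice}, \tag{17}$$

*up to errors whose absolute values sum to $o(1)$. For fixed $\lambda<0$ or $\lambda>\pi^2/4$, and all large $G$ and $L$, $\lim_{N\to\infty}\nu_1=1$.*

By (ii) and Sec. IV A, $\omega$ is supported on the translates of a single minimizer $\psi$, up to phase. The ground state is translation invariant, so every limit (15) is the uniform average over these translates. The occupation numbers are thus the squared norms of the Fourier coefficients of $\psi$. They are unchanged by time reversal, and so do not depend on the subsequence.

By (i), $\psi$ contains only the momenta $(\alpha+s\pi)n_p/L$ with $s$ odd. Its coefficients are integrals over one cell. By Parseval's identity they converge in $\ell^2$, up to phases, to those of $z_0$.

Since ${\rm am}$ is odd and ${\rm am}(u+2K)={\rm am}(u)+\pi$, Eq. (8) gives

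$$e^{i\phi_0}=e^{i\pi/4}\sum_{s\equiv1\ ({\rm mod}\ 4)}c_se^{isQx}.$$

Hence $z_0$ has weight $c_s^2/2$ at each of the momenta $\pm sQ$, and these momenta are all distinct. This proves Eq. (17). The last assertion follows from (iii) and the uniqueness of the spin shown in Sec. IV B.

For small $\lambda$, a translate of $\phi_0$ is $Qx-(\lambda/16)\sin4Qx+O(\lambda^2)$. The leading numbers in Eq. (17) are then

$$\nu_{1,2}\simeq\frac12-\frac{\lambda^2}{1024},\qquad\nu_{3,\dots,6}\simeq\frac{\lambda^2}{2048},$$

which recover the occupations of Ref. [7] as $\lambda\to0$.

As $\lambda\to\pi^2/4$, we have ${\rm am}(Kt)\to\pi/2$ for $0<t\le1$, and Eq. (16) gives

$$\tfrac12c_s^2\to\frac{4}{\pi^2s^2}. \tag{18}$$

A fraction $1-8/\pi^2\simeq0.19$ of the atoms then lies outside the two leading orbitals. In the limit $G,L\to\infty$, the largest occupation therefore jumps from $4/\pi^2$ to $1$ at

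$$(N-1)C_\perp(g_{\uparrow\downarrow}-g)=\pi^3\kappa^2 .$$

### D. Thermodynamic limit

We finally allow the ring to grow together with $N$. Let $n=N/L$. The Fourier transform of the momentum distribution is $g_1(a)={\rm Tr}(\gamma_N^{(1)}e^{iap})$, and the weights (17) correspond to

$$g_\infty(a)=\sum_sc_s^2\cos(sQa).$$

**Result 3.** *Fix $\lambda\in(0,\pi^2/4)$ and $a\ge0$. For each large $G$ there is an $n_0$, independent of $L$, such that for all large $L$ and all $N\ge n_0L$, every ground state satisfies*

$$|g_1(a)-g_\infty(a)|\le\frac{C}{\sqrt{\min(G,L)}}. \tag{19}$$

*Here $C$ depends only on $\lambda$ and $a$, and no parameter values are excluded.*

Divide the ring into equal boxes of length $\ell$, with $\frac12\min(G,L)\le\ell\le\min(G,L)$. Put $l_a=a+\pi/Q$. On the box $[0,\ell]$, consider the quadratic form

$$O=\int_0^{\ell-l_a}dx\,\frac Q\pi\int_x^{x+\pi/Q}\psi^\dagger(y)\psi(y+a)\,dy,\qquad|O|\le\int_0^\ell\rho .$$

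Let $X=\int_x^{x+l_a}D$. If $X$ is small, Eq. (11) and Gronwall's inequality place $\psi$ within $C\sqrt X$ of $z_0$ on this interval, up to translation and phase. Otherwise we use $\sup\rho\le C(1+X)$. In either case the inner average in $O$ differs from $g_\infty$ by at most $C(\sqrt X+X)$. Hence

$$|O-(\ell-l_a)g_\infty|\le C\Big(\ell\int_0^\ell D\Big)^{1/2}+C\int_0^\ell D .$$

We combine this with Eqs. (12) and (13), noting that $\delta\ell\le C$ and that $\zeta W$ is bounded. For every complex $t$ with $|t|=\ell^{-1/2}$,

$$\int_0^\ell(w+\Gamma\rho)+{\rm Re}\,t\,[O-(\ell-l_a)g_\infty]\ge-C. \tag{20}$$

This holds with no normalization or boundary condition on $\psi$.

Let $\hat H_{\rm box}$ be Eq. (1) restricted to the box with free boundaries, and let $\hat M$ count the atoms in it. We claim that, for $n\ge n_0$,

$$\hat H_{\rm box}+(\Gamma-2G-\epsilon^2)\hat M+nG\ell+{\rm Re}\,t\,[\hat O-n(\ell-l_a)g_\infty]\ge-(C+1)n. \tag{21}$$

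Suppose that this fails along a sequence $n\to\infty$, in sectors with $M$ atoms. At fixed $G$ the parameters $(\ell,\epsilon,t)$ lie in a compact set. We may therefore assume that they converge, and that $M/n$ has a limit in $[0,\infty]$.

- If the limit is finite and positive, the energy argument of Sec. IV A applies to the box with the bounded perturbation $\hat O$. It reduces Eq. (21) to Eq. (20).
- If the limit is zero, we use $\hat H_{\rm box}\ge0$ and Eq. (20) with $\psi=0$.
- If the limit is infinite, we split the atoms into groups of $M_0$ and drop the nonnegative interactions between groups. At fixed $M_0/n$, each group has energy per atom asymptotically at least $(G-\lambda)M_0/(n\ell)$. This can be made arbitrarily large, so it dominates the terms linear in $M$.

Each case is a contradiction, which proves Eq. (21).

The quadratic form of $\hat H_N$ is the sum of the box forms. In a ground state all boxes contribute equally, and $\hat O$ has expectation $n(\ell-l_a)g_1(a)$. The total energy is at most $N(G+\epsilon^2-\Gamma+C\epsilon^2)$, by the trial state of Sec. III C. Equation (21) then gives

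$$(\ell-l_a)\,{\rm Re}\,t\,(g_1-g_\infty)\ge-C .$$

Choosing the phase of $t$ proves Eq. (19).

## V. Conclusions

We have determined the fragmentation of Rashba bosons on a ring beyond the two-mode approximation. For unequal repulsive couplings in the mean-field scaling, the number of macroscopically occupied orbitals is either one or infinite. For a large, nearly incompressible ring, the occupations are given by Eq. (17) over the whole stripe interval $0<\lambda<\pi^2/4$, with a single condensate on either side.

The same weights describe the momentum distribution in the thermodynamic limit at high density, where we make no claim of true condensation. All results concern the quasi-one-dimensional Hamiltonian (1). Rings of finite width and the strongly correlated low-density regime are not covered.

## Appendix A: Uniform closeness to the soliton lattice

Let $\psi$ be a minimizer. For any $y$ and $2\le t<L/2$, put $I=[y-t,y+t]$ and $X(t)=\int_ID$. We construct a competitor $\tilde\psi$ that equals $\psi$ outside $I$.

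On the unit interval at each end of $I$, we interpolate $r$ linearly to $1$ and bring $\eta$ to $0$.

- If $|\eta|\le1/2$ and $1/2\le r\le2$ at the endpoint, we take $\eta$ linear, $\chi$ constant, and $\phi'=P$.
- Otherwise $D\ge c(1+\rho)$ at the endpoint, and we take any spinor path of bounded speed.

In both cases the cost is at most $C$ times the endpoint value of $D$.

In the remainder of $I$ we set $r=1$ and $\eta=0$. We match $\phi$ and $\chi$ modulo $2\pi$ by running $\phi_0$ at speed $1+O(1/t)$ and taking $\chi'=O(1/t)$. Thus, for almost every $t$,

$$\tilde X\equiv\int_I\tilde D\le C[X'(t)+1/t].$$

We claim that

$$X(t)\le C[X'(t)+1/t+\delta t]. \tag{A1}$$

This is immediate if $\tilde X\ge X$. Otherwise the ring average of $\tilde D$ is at most $C\delta$. The mean $\rho_*$ of $\tilde\rho$ is then close to one, and every term of $\mathcal E[\tilde\psi]$ is bounded.

Since $\overline{(\tilde\rho-\rho_*)^2}\le\overline{(\tilde\rho-1)^2}$, normalizing $\tilde\psi$ raises $\mathcal E$ by at most $C|\rho_*-1|$. Minimality of $\psi$ gives

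$$\int_I(w-\tilde w)\le C\int_I\big(|\rho-1|+|\tilde\rho-1|\big).$$

The same bound holds with $\Gamma(\rho-\tilde\rho)$ added to the integrand on the left. The right side is at most $(X+\tilde X)/4+Ct/G$. The boundary terms in Eq. (12) agree for the two fields, so Eq. (13) yields Eq. (A1).

Integrating Eq. (A1) from $t_0=\delta^{-1/2}/2\le L/(2\pi)$ to $L/2$, and using Eq. (14), we find

$$X(t_0)\le C\delta L\,e^{-cL}+C(1/t_0+\delta t_0)\le C\sqrt\delta .$$

Hence $r-1$ and $\eta$ are uniformly $o(1)$. Moreover, $\chi'$, $\eta'$, and $\phi'-P$ are $o(1)$ in $L^2$ on every unit interval.

These three quantities are in fact uniformly small. The Euler-Lagrange equations for $(\chi,\eta,\phi)$ do not contain $G$, and they bound the derivatives of the conjugate momenta by $C(1+q)$. The velocities are smooth functions of these momenta and of $(r,\eta,\phi)$. Therefore $\chi'$, $\eta'$, and $\phi'-P$ vary by at most $Ch+o(1)$ over any length $h\le1$. Together with their smallness in $L^2$, this proves the assertion.

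The amplitude equation now reads $r''=r[2G(\rho-1)+O(1)]$. Evaluating it at the extrema of $r$, we obtain altogether

$$|\rho-1|\le C/G,\qquad \eta,\ \eta',\ \chi',\ \phi'-P=o(1)\quad\text{uniformly}. \tag{A2}$$

## Appendix B: Periodicity and uniqueness

### 1. Periodicity

By Eq. (A2), $\phi'>0$. We use $\phi$ as the independent variable and denote $d/d\phi$ by a dot. Around the ring $\phi$ advances by $n_p\pi$, with $n_p$ an integer. The profile

$$Y=(r,T,B,\eta),\qquad T=\dot x,\quad B=\dot\chi,$$

has period $n_p\pi$ and determines $\psi$ up to translation and phase. Its Lagrangian is

$$\mathcal L=T(w-\mu\rho+W')=\dot r^2/T+GT(\rho-1)^2+\mathcal L_1(\phi;r,T,B,\eta,\dot\eta).$$

The function $\mathcal L_1$ is smooth, has period $\pi$ in $\phi$, and has derivatives bounded independently of $G$. At $r=1$ and $\epsilon=0$ it equals $Tq-(\Gamma+\mu)T$. By Eq. (11), its Hessian in $(T,B,\eta,\dot\eta)$ is then positive definite at $(1/P,0,0,0)$.

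Let $\mathcal N$ be the convex set of profiles for which $|\rho-1|\le C/G$ and $|T-1/P|$, $|B|$, $|\eta|$, $|\dot\eta|$ are below a small fixed constant. It contains every minimizer. The term $\dot r^2/T$ is convex. In the other terms, the second derivative in $r$ is at least $cG$ on $\mathcal N$, while the mixed derivatives are bounded. For large $G$ and $L$, $\langle\mathcal L\rangle$ is therefore uniformly convex on $\mathcal N$ in the norm

$$\|\Delta Y\|^2=\big\langle G\,\Delta r^2+\Delta T^2+\Delta B^2+\Delta\eta^2+\Delta\dot\eta^2\big\rangle .$$

Equation (4) gives the Euler-Lagrange equations for $r$ and $\eta$, together with $\partial_T\mathcal L=-H$ and $\partial_B\mathcal L=2j$. Here

$$H=|\psi'|^2-\rho-G(\rho-1)^2+\lambda\rho^2S_z^2+\mu\rho,\qquad j={\rm Re}\,\psi^\dagger(p-\sigma_y-\epsilon\sigma_z)\psi$$

are independent of $x$. For two solutions in $\mathcal N$ with the same $\mu$ and a common period, convexity implies

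$$c\|\Delta Y\|^2\le-\Delta H\,\Delta\langle T\rangle+2\Delta j\,\Delta\langle B\rangle. \tag{B1}$$

The profiles $Y(\phi)$ and $Y(\phi+\pi)$ have the same $H$ and $j$, so they coincide. With Eq. (A2), this proves (i), where $\alpha=\pi\langle B\rangle$ and $1/\langle T\rangle=n_p\epsilon$.

### 2. Uniqueness

For a fixed function of $\theta$, the quantity $\bar\kappa^2(\mathcal E-1)$ is affine in $(\bar\kappa,\bar\kappa^2G,\bar\kappa^2\lambda)$. Its minimum is concave, and hence differentiable almost everywhere. At a point of differentiability, all minimizers share the values of $\overline{(\rho-1)^2}$, $\overline{\rho^2S_z^2}$, and

$$\Sigma=\overline{\psi^\dagger\sigma_yp\psi}=\frac{\langle\rho(1+\eta B)\rangle}{\langle T\rangle}=Q+o(1).$$

By Eq. (14) they also share $\mu$.

Consider two such minimizers. Equality of $\Sigma$ and Eq. (A2) give $\Delta\langle T\rangle=o(1)\|\Delta Y\|$. Averaging $H$ over the ring gives

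$$\Delta H=2\epsilon\,\Delta\overline{\rho\tau}=O(\epsilon)\|\Delta Y\| .$$

Equation (B1) then yields

$$\|\Delta Y\|\le C|\Delta j|. \tag{B2}$$

Replacing a minimizer by $e^{\pm2i\epsilon x}\psi$ changes $\mathcal E$ by $\pm4\epsilon j+4\epsilon^2$, so $|j|\le\epsilon$. Consequently $\Delta\langle T\rangle=o(\epsilon)$. Since $1/\langle T\rangle$ is an integer multiple of $\epsilon$, we conclude that $\Delta\langle T\rangle=0$.

Time reversal, $\psi\to i\sigma_y\psi^*$, maps $Y$ to

$$Y^*(\phi)=(r,T,-B,-\eta)(\phi-\pi/2)$$

and reverses $j$ and $J$. Label the minimizers so that $|\langle B_2\rangle|\le|\langle B_1\rangle|$. Some convex combination of $Y_1$ and $Y_1^*$ then has the same $\langle T\rangle$ and $\langle B\rangle$ as $Y_2$.

The profiles $Y_1$, $Y_1^*$, and $Y_2$ all have action $\langle\mathcal L\rangle=(\mathcal E-\mu)\langle T\rangle$, so the combination has no larger action. But $Y_2$, being a critical point, is the unique minimum in $\mathcal N$ at its values of $\langle T\rangle$ and $\langle B\rangle$. It therefore equals the combination. Strict convexity forces $Y_2=Y_1$ or $Y_2=Y_1^*$.

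### 3. Angular momentum of time-reversed partners

To complete (ii), we show that $Y\ne Y^*$ implies $J\ne0$. Let $\Delta Y=Y-Y^*$. By Eq. (B2), $j\ne0$, and $u=\Delta\eta/(2j)$ is bounded in $H^1$ on one cell.

In this subsection, primes and overlines refer to the coordinate $dx=d\phi/P$ on that cell. We subtract the identities $J=j+\langle T\rho(\eta+\epsilon S_z)\rangle/\langle T\rangle$ for $Y$ and $Y^*$, and use Eqs. (A2) and (B2). This gives

$$J/j=1+\overline u+o(1).$$

Next we subtract the equations for $B$ and for $\eta$. The Hessian of $\mathcal L_1$ converges uniformly to that obtained from Eq. (9), and $\Delta r=o(j)$ in $L^2$. The $B$ equation gives

$$P\Delta B+(P-1)\Delta\eta=2j+o(j)\quad\text{in }L^2 .$$

The $\eta$ equation, tested with a periodic $h$ bounded in $H^1$, then becomes

$$\overline{\tfrac14u'h'-U(uh)'+\Gamma uh}=\overline{(1-P)h}+o(1).$$

Choose $h=\min(u,0)$. By Eq. (10), the left side is at least $\frac35\Gamma\,\overline{h^2}$. Since $P-1\le\Gamma/2$, the right side is at most $\frac12\Gamma\,(\overline{h^2})^{1/2}+o(1)$. Hence $\overline u\ge-5/6-o(1)$, and $J/j\ge1/6-o(1)>0$.

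## Appendix C: Uniform phases

Equation (9) holds for any $\Gamma$ and any $P$ of period $\pi/2$ and mean one.

For $\lambda>\pi^2/4$, take $\Gamma=\lambda-1$. Obtain a smooth $P$ by cutting off $\frac\pi2|\sin2\phi|$ near its zeros and renormalizing its mean. For a narrow cutoff, $Z\ge c\sin^22\phi$. The endpoint case of Eq. (10) also gives $4U^2<\Gamma$. Therefore

$$q\ge c\big(|z'|^2+1-S_z^2\big).$$

For $\lambda<0$, take $\Gamma=0$ and $P=1+a_0\cos4\phi$, with $a_0=\min(|\lambda|/4,1/3)$. Then $Z\ge2a_0-a_0^2$, and

$$|2U\eta\eta'|\le\frac{\eta'^2}{8(1-\eta^2)}+2a_0^2(1-\eta^2).$$

Therefore

$$q\ge c\big(|(p-\sigma_y)z|^2+1-S_y^2\big).$$

Set $S_0=1$ in the first case and $S_0=0$ in the second. In both, $|\tau|$, $|W'|$, and $|S_z^2-S_0^2|$ are at most $C\sqrt q$. Equation (13) improves to

$$|\mathcal R+\lambda S_0^2(\rho-1)|\le\tfrac12D+C\epsilon^2,$$

and the added term integrates to zero. As trial state we use $e^{i\epsilon x}(1,0)^T$ in the first case, and $e^{ikx}|+\rangle$ with an allowed $k$ such that $|k-1|\le\epsilon$ in the second. Each has $\mathcal E\le-\Gamma+C\epsilon^2$. Every minimizer thus satisfies $\int_0^LD\le C/L$.

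Its spin consequently stays uniformly close to one of the directions $\pm\hat z$ or $\pm\hat y$, respectively. Let $z_1$ be the corresponding spinor, and write

$$z=e^{i\chi}\big(\sqrt{1-|\xi|^2}\,z_1+\xi z_1^\perp\big).$$

The argument leading to Eq. (A2) gives $|\rho-1|\le C/G$ and $\xi,\xi',\chi'-k_0=o(1)$ uniformly, where $k_0=0$ or $\pm1$, respectively.

The function $W$ is smooth near these directions; for $\lambda<0$ it is proportional to $S_xS_z$. The lower bounds above show that $q$ has a nondegenerate zero at $(\xi,\xi',\chi')=(0,0,k_0)$. As in Appendix B, $\int(w-\mu\rho+W')\,dx$ is then strictly convex in $(r,\xi,\chi')$ near this point.

A minimizer and any translate of it are critical points with the same $\mu$ and $j$, so their profiles $(r,\xi,\chi')$ coincide. These functions are therefore constant, which proves (iii).

## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

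[2] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).

[3] E. J. Mueller, T.-L. Ho, M. Ueda, and G. Baym, Phys. Rev. A **74**, 033612 (2006).

[4] Q. Zhou and X. Cui, Phys. Rev. Lett. **110**, 140407 (2013); arXiv:1210.5853.

[5] S.-W. Song *et al.*, Phys. Rev. A **89**, 063613 (2014); arXiv:1405.5708.

[6] R. Kanamoto, H. Saito, and M. Ueda, Phys. Rev. Lett. **94**, 090404 (2005); arXiv:cond-mat/0406740.

[7] X.-F. Zhang, M. Kato, W. Han, S.-G. Zhang, and H. Saito, arXiv:1610.09458.

[8] A. C. White, Y. Zhang, and T. Busch, arXiv:1612.01713.

[9] X. Chen, H. Hu, Y. Jiang, and S. Chen, arXiv:1302.6901.

[10] Y. Li, G. I. Martone, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **110**, 235302 (2013).

[11] A. Aftalion and R. Rodiac, arXiv:1710.03644.

[12] I. E. Dzyaloshinskii, Sov. Phys. JETP **20**, 665 (1965).

[13] M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. **254**, 570 (2014); arXiv:1303.0981, Theorem 2.1 and Sec. 3.

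[14] E. Størmer, J. Funct. Anal. **3**, 48 (1969); R. L. Hudson and G. R. Moody, Z. Wahrscheinlichkeitstheorie verw. Gebiete **33**, 343 (1976).
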